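\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{Rough Moduli and Lonely Runners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The lonely runner conjecture predicts that for positive integers $v_1<\dots<v_n$ there is a real $\tau$ that puts every $v_i\tau$ at distance at least $1/(n+1)$ from the integers. Bohman and Peng proved this, with strict inequality, when $n$ is large and $n<v_n\le 2n-\exp(C(\log\log n)^2)$. We give a short, self-contained proof of their theorem, in a slightly wider range.

The proof pairs $y$ with $q-y$, where $q$ has no small prime factor, and compares the union and the intersection of two sets. The same count recovers the theorem of Bohman and Peng on coprime mappings between short intervals.
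\end{abstract}

\section{Introduction}

Picture $n$ runners who leave a common starting line on a circular track of length 1, with distinct positive integer speeds. One more runner stays at the line. Wills \cite{wills} and Cusick \cite{cusick} conjectured, in other language, that at some moment all of the moving runners are at least $1/(n+1)$ away from the one who stayed. The picture is Goddyn's \cite{bienia}, and \cite{survey} surveys the problem. Write $\|x\|$ for the distance from $x$ to the nearest integer, and $[n]=\{1,\dots,n\}$.

\begin{conj}[Lonely Runner Conjecture]
If $v_1<\dots<v_n$ are positive integers, then some real $\tau$ satisfies $\|v_i\tau\|\ge 1/(n+1)$ for all $i$.
\end{conj}

\begin{defi}
The speeds $v_1<\dots<v_n$ form a {\bf loose instance} if some real $\tau$ satisfies $\|v_i\tau\|>1/(n+1)$ for all $i$.
\end{defi}

\noindent
The instance $(1,2,\dots,n)$ is not loose, and Goddyn and Wong \cite{gw} found infinitely many others, including a family with $v_n=2n-2$. Tao \cite{tao} proved the conjecture for $v_n\le 1.2n$ and proposed the range $v_n\le 2n$ as a next goal. Bohman and Peng \cite[Theorem 1.3]{bp} came close to it: they showed that for large $n$ every instance with $n<v_n\le 2n-\exp(C(\log\log n)^2)$ is loose. Our purpose is to give a simple proof of their theorem. It comes out in the following slightly stronger form.

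\begin{thm}\label{thm:run}
For some absolute constant $C$ and all large $n$, every instance with
\[ n<v_n\le 2n-\exp\big(C\log\log n\,(\log\log\log n)^2\big) \]
is loose.
\end{thm}

\noindent
Wider ranges are known, by longer arguments. Pomerance \cite{pom} reached $2n-O((\log n)^2)$. Recently Peng \cite{peng} obtained the optimal $2n-(2+o(1))\log n$, as a consequence of a structure theorem that also proves the conjecture for large $n$ and $v_n\le(2+\epsilon)n$. The latter result was obtained concurrently by Dumitru and Nacu \cite{dn} and by others; see \cite[Section 1.1]{peng}.

The proofs in \cite{bp} and \cite{pom} pass through the study of coprime mappings.

\begin{defi}
A {\bf coprime mapping} between two sets of integers is a bijection that sends each number to a number coprime to it.
\end{defi}

\noindent
Pomerance and Selfridge \cite{ps} showed that $[n]$ has a coprime mapping to every interval of length $n$. (Intervals are sets of consecutive integers, and length means cardinality.) Bohman and Peng \cite{bp} treated any two intervals in $[n]$ of the same even length, provided this length is at least $\exp(C(\log\log n)^2)$, and Pomerance \cite{pom} lowered the threshold to $O((\log n)^2)$. We need no such statement for Theorem~\ref{thm:run}, but our method gives the result of \cite{bp} as a by-product.

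\begin{thm}\label{thm:co}
For some absolute constant $C$ and all large $n$, there is a coprime mapping between any two intervals in $[n]$ of the same even length $2m\ge\exp\big(C\log\log n\,(\log\log\log n)^2\big)$.
\end{thm}

Most of the work in \cite{bp} and \cite{pom} goes into verifying Hall's condition, with its case of equality, for an \emph{arbitrary} pair of intervals. Bohman and Peng combine Erd\H{o}s's bound for Jacobsthal's function \cite{erdos} with a density increment and a numerical case analysis. Pomerance combines a sieve theorem of Iwaniec \cite{iwaniec} with three rounds of averaging. In the lonely runner problem, however, we may choose the intervals. We take them to be $I$ and $q-I$, where $q$ is \emph{rough}, that is, has no small prime factor. Hall's condition then follows from one count, and the only input is the most elementary form of Brun's sieve, which we prove in full. Using one spare interval also removes the need for the case of equality.

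Several ingredients come from earlier work. The two kinds of times $\tau$ in Section~3, and the plan of pairing blocks below $n$ with blocks above $n$, are from \cite{bp}; see also \cite[Lemma 5.1]{tao}. Reflections $y\mapsto q-y$ with rough $q$ are central to \cite{peng} and \cite{dn}, where they exchange speeds and non-speeds up to a small proportion of exceptions. The step that we have not seen elsewhere is Theorem~\ref{thm:central}, which accounts for the exceptions with no loss at all.

Section~2 contains the central inequality and the sieve lemma behind it. Theorem~\ref{thm:run} is deduced in Section~3. Section~4, which is not needed for the lonely runner problem, proves Theorem~\ref{thm:co}.

\section{The central inequality}

For $k\ge3$ put $G(k)=\lceil k^{c_0\log\log k}\rceil$, where the absolute constant $c_0$ is large enough for Lemma~\ref{lem:sieve} below. Throughout the paper $n$ is large, and
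\[ w=\lceil\log_2(2n)\rceil,\qquad L=(w+1)\,G(2w),\qquad K=G(2L). \]
Every number in $[2n]$ has at most $w$ prime factors, and $w\le L\le K$. Since $\log L=O(\log\log n\,\log\log\log n)$, we have
\begin{equation}\label{size}
\log K=O\big(\log\log n\,(\log\log\log n)^2\big).
\end{equation}
We say that sets $S,T$ \emph{have no coprime pair} if $\gcd(s,t)>1$ for all $s\in S$ and $t\in T$.

\begin{thm}\label{thm:central}
Let $q\le 2n$, and let $I\subseteq[q-1]$ be an interval with $|I|\ge L$. Suppose that $q$ has no prime factor less than $|I|$. If $S\subseteq I$ and $T\subseteq q-I$ have no coprime pair, then
\[ |S|+|T|\le|I|, \]
with equality only if $q-T=I\setminus S$.
\end{thm}

\begin{rem}
For prime $q$ this is immediate, because $y$ and $q-y$ are always coprime. But we will need $q$ within $O(K)$ of $2n$, and primes are not known to exist in all intervals that short.
\end{rem}

\noindent
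The one ingredient is a standard instance of Brun's pure sieve \cite[Chapter 2]{hr}. Stevens \cite{stevens} bounded Jacobsthal's function in a similar way.

\begin{lem}\label{lem:sieve}
Let $k\ge3$, and let $P$ be a set of at most $k$ primes. For each $p\in P$, forbid at most $\min(2,p-1)$ residue classes modulo $p$. Then every interval of length $G(k)$ contains an integer that lies in no forbidden class. In particular, it contains an integer coprime to any given positive integer with at most $k$ distinct prime factors.
\end{lem}

\noindent
Only the last sentence is used before Section~4. We first derive the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Let $T'=q-T\subseteq I$. If $S$ and $T'$ are disjoint, both assertions are clear. Otherwise fix $s\in S\cap T'$ and put $t=q-s\in T$.

If $y\in S\cap T'$, then $\gcd(y,q)=\gcd(y,q-y)>1$. Each prime factor of $q$ divides at most one element of $I$, so
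\[ |S\cap T'|\le w. \]

If $y\in S$, then $\gcd(y-t,t)=\gcd(y,t)>1$. If $y\in T'$, then $\gcd(y-t,s)=\gcd(q-y,s)>1$, because $(y-t)+(q-y)=s$. In both cases $y-t$ is not coprime to $st$. But $st$ has at most $2w$ prime factors and $|I|\ge(w+1)G(2w)$, so by Lemma~\ref{lem:sieve} the interval $I-t$ contains at least $w+1$ integers coprime to $st$. Hence
\[ |S\cup T'|\le|I|-w-1. \]
Adding the two bounds gives $|S|+|T|<|I|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Let $x_p\le2/3$ be the proportion of classes forbidden modulo $p$, and let $\sigma_j$ be the $j$th elementary symmetric function of the numbers $x_p$. The primes $p>k$ contribute at most 2 to $\sigma_1$, so Mertens' estimate $\sum_{p\le k}1/p=\log\log k+O(1)$ gives $\sigma_1=O(\log\log k)$. Let $d$ be the least even integer with $2^d\ge2e^{4\sigma_1}$. Then $d=O(\log\log k)$.

Consider an interval of length $\ell$. If $Q\subseteq P$ has size $j$, then by the Chinese remainder theorem the number of elements forbidden by every prime of $Q$ is within $2^j$ of $\ell\prod_{p\in Q}x_p$. Recall Bonferroni's inequalities: inclusion--exclusion, stopped after the $j$-fold intersections, gives a lower bound for odd $j$ and an upper bound for even $j$. So the number of elements in no forbidden class is at least
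\begin{equation}\label{bonf}
\ell\sum_{j<d}(-1)^j\sigma_j-\sum_{j<d}(2k)^j\ \ge\ \ell\Big(\prod_{p\in P}(1-x_p)-\sigma_d\Big)-(2k)^d,
\end{equation}
where the second step is the upper bound for independent events of probabilities $x_p$. As $1-x\ge e^{-2x}$ on $[0,2/3]$, the product is at least $e^{-2\sigma_1}$, while
\[ \sigma_d\le2^{-d}\prod_{p\in P}(1+2x_p)\le2^{-d}e^{2\sigma_1}\le\tfrac12e^{-2\sigma_1}. \]
Thus the coefficient of $\ell$ on the right of \eqref{bonf} is at least $\frac12e^{-2\sigma_1}\ge2^{-d}$. The count is therefore positive once $\ell>(4k)^d=k^{O(\log\log k)}$.
\end{proof}

\section{The lonely runner with small speeds}

Here we prove Theorem~\ref{thm:run}. By \eqref{size}, it is enough to treat $n<v_n\le2n-8K$. Suppose that $V=\{v_1,\dots,v_n\}$ is not loose, and call a positive integer outside $V$ a \emph{hole}. We make two observations.

\begin{enumerate}
\item[(a)] \emph{Every hole $x\le n$ satisfies $2x\le v_n$.}

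Otherwise no speed is a multiple of $x$. Then $\|v/x\|\ge1/x\ge1/n$ for all $v\in V$, and $V$ is loose.

\item[(b)] \emph{Holes $s,t$ with $v_n<s+t\le2n$ are not coprime.}

Otherwise choose $u$ with $us\equiv1\pmod{s+t}$, and let $\tau=u/(s+t)$. Each $v\in V$ lies in $[s+t-1]\setminus\{s,t\}$, so $uv\not\equiv0,\pm1\pmod{s+t}$. Then $\|v\tau\|\ge2/(s+t)\ge1/n$, and $V$ is loose.
\end{enumerate}

Since $v_n>n$, there is a hole in $[n]$. Let $x$ be the largest one. By (a) we have $x\le n-4K$. Use Lemma~\ref{lem:sieve} to choose $q$ coprime to $L!$ with
\[ 2n-2K<q\le2n-K. \]
Define blocks
\[ I_j=\{(j-1)L+1,\dots,jL\},\qquad J_j=q-I_j, \]
and let $I_r$ be the block that contains $x$. As $(r+1)L<x+2L\le n-2K$, the disjoint blocks $J_1,\dots,J_{r+1}$ all lie above $n$. Moreover, if $j\le r$, $s\in I_j$ and $t\in J_j\cup J_{j+1}$, then
\begin{equation}\label{sums}
v_n<q-2L<s+t<q+L\le2n.
\end{equation}

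Let $j\le r$. By (b) and \eqref{sums}, the sets $I_j\setminus V$ and $J_j\setminus V$ have no coprime pair. Theorem~\ref{thm:central} gives $|I_j\setminus V|+|J_j\setminus V|\le L$, that is,
\[ |J_j\cap V|\ge|I_j\setminus V|. \]
The spare block $J_{r+1}$ contains a number coprime to $x$, by Lemma~\ref{lem:sieve}. By (b) and \eqref{sums}, this number is a speed. Since $I_1,\dots,I_r$ contain all the holes in $[n]$, we conclude that
\[ |V\setminus[n]|\ \ge\ \sum_{j=1}^{r+1}|J_j\cap V|\ \ge\ |[n]\setminus V|+1. \]
This contradicts $|V|=n$, and Theorem~\ref{thm:run} is proved. \qed

\section{Coprime mappings for arbitrary intervals}

Two arbitrary intervals need not be exchanged by a reflection with rough $q$. They are, however, exchanged by two such reflections after a suitable cut. This gives the central result of Bohman and Peng \cite[Theorem 2.1]{bp}, including its case of equality. For that case we compose two reflections to obtain a translation, a device also used in \cite[Section 3]{peng}.

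\begin{thm}\label{thm:hall}
Let $I,J\subseteq[n]$ be intervals of length $2m\ge5K$. Suppose that $S\subseteq I$ and $T\subseteq J$ are nonempty, have no coprime pair, and satisfy $|S|+|T|\ge2m$. Then $S=I\cap2\Z$ and $T=J\cap2\Z$.
\end{thm}

\noindent
In particular, subsets with no coprime pair always satisfy $|S|+|T|\le2m$. This is Hall's condition for a coprime mapping from $I$ to $J$, so Theorem~\ref{thm:co} follows from Theorem~\ref{thm:hall} and \eqref{size}.

\begin{proof}
Write $I=a+[2m]$ and $J=b+[2m]$. For $L\le c\le2m-L$, put $q_c=a+b+c+1$ and define a bijection $\rho_c:I\to J$ by
\[ \rho_c(y)=\begin{cases}q_c-y&\text{if }y\le a+c,\\ q_c+2m-y&\text{if }y>a+c.\end{cases} \]
Call $c$ \emph{good} if $q_c$ and $q_c+2m$ are both coprime to $(2L)!$. Each of these two numbers is the sum of an element of $I$ and an element of $J$, so it is at most $2n$. For good $c$, cut each of the two parts of $I$ into intervals $I'$ of length between $L$ and $2L$. Theorem~\ref{thm:central} gives $|S\cap I'|+|T\cap\rho_c(I')|\le|I'|$ for each of them. As $|S|+|T|\ge2m$, equality holds every time, and so
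\begin{equation}\label{exact}
\rho_c(S)=J\setminus T\qquad\text{for every good }c.
\end{equation}

Goodness forbids at most two classes of $c$ modulo each prime $p\le2L$, and only one if $p\mid2m$. By Lemma~\ref{lem:sieve} there is a good $c$ with $L\le c<L+K$. Next we seek $u\in[K]$, coprime to $2m$, such that $c+2u$ is also good; note that $c+2u\le2m-L$. Modulo a prime $p\le2L$, goodness forbids no class of $u$ if $p=2$, one class if $p$ is odd and divides $m$, and two classes otherwise. Coprimality forbids one more class for each $p\mid2m$. At most $L+w\le2L$ primes are involved, so Lemma~\ref{lem:sieve} supplies $u$.

Both $I$ and $J$ are complete residue systems modulo $2m$, and $\rho_c(y)\equiv q_c-y$. Comparing \eqref{exact} for $c$ and $c+2u$, we see that the image of $S$ in $\Z/2m\Z$ is invariant under adding $2u$, and hence under adding $2$. Now $S$ is nonempty, and $S\ne I$ because $T$ is nonempty. So $S$ is one of the two parity classes of $I$. Since $q_c$ is odd, \eqref{exact} shows that $T$ is the same parity class of $J$. This class cannot be the odd one: for any $s\in S$, Lemma~\ref{lem:sieve} gives an element of $J$ coprime to $2s$.
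\end{proof}

\end{document}
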